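\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Equilibrium Pairing States of Superfluid $^3$He in Anisotropic Aerogel at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The absolute minimum of the weak-coupling free energy of superfluid $^3$He in aerogel is determined over all 18 real components of a uniform order parameter $A$. The result holds at every temperature, for potential and exchange scattering of arbitrary rate and anisotropy in the self-consistent Born approximation. The problem reduces exactly to a strictly convex one for the matrix ${\rm Re}\,A^\dagger A$, so that a linearly stable polar state is always the {\it equilibrium} state. For specular strands, the polar phase is bounded below by a single continuous transition, which reaches $T=0$ at an explicit scattering rate. Small strong-coupling corrections are shown to preserve the pure polar state and, for the usual sign, to produce a continuous transition to a deformed ABM state.
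\end{abstract}

\maketitle

Anisotropic disorder breaks different kinds of Cooper pairs at different rates, and can therefore stabilize a pairing state which is absent in the clean system. For $^3$He in a stretched aerogel, Aoyama and Ikeda \cite{AI} predicted a pure polar phase below $T_c$, followed by deformed ABM and BW phases. They used a Ginzburg-Landau (GL) expansion at weak anisotropy and minimized it numerically over four of the 18 real components of the order parameter. The polar phase was later observed in nematic aerogel \cite{Dmitriev}, and the GL analysis was extended in several directions \cite{Sauls,FS,F14,Mineev,Surovtsev}. For specular strands, Fomin \cite{F18} found an analog of the Anderson theorem: the polar gap is that of the clean liquid at all temperatures, in accord with the measured $T^3$ law \cite{Eltsov}. Hisamitsu, Tange, and Ikeda \cite{HTI} located numerically the linear instability of this solution toward the deformed BW state. Outside the GL region, these works construct a solution and test it against small perturbations. They leave open whether some distant state, possibly nonunitary, has a lower free energy.

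In this paper we solve the global problem, without an expansion in the gap, the scattering rate, or the anisotropy. There are three results. (I) In weak coupling, the equilibrium states follow from a strictly convex function of a real $3\times3$ matrix, and can be listed completely. (II) For specular strands, the polar phase has a single lower boundary, which ends at $T=0$. For thin strands this happens when the transport rate reaches $1.08\,T_{c0}$, where $T_{c0}$ is the bulk transition temperature. (III) With small strong-coupling corrections, the pure polar state and its continuous transition to a deformed ABM state, found in Ref.~\cite{AI} near $T_c$, remain global minima far from $T_c$ and among all 18 components.

Convexity in the squared gap underlies the argument of Balian and Werthamer for the clean liquid \cite{BW}. It has also been used for one-component BCS and Eliashberg functionals \cite{HS,Rens}. With anisotropic scattering the free energy is not an explicit function of the gap, and that argument does not apply directly. We use instead a Lagrange multiplier in the manner of Luttinger and Tisza \cite{LT}, and show that the resulting bound is always attained.

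We consider uniform states in zero field and neglect the dipole energy. Let ${\bf p}$ be a unit vector on the Fermi surface, $c=p_z$, and $d_\mu({\bf p})=A_{\mu i}p_i$. Brackets denote the Fermi-surface average. Potential scattering and exchange scattering by unpolarized spins are described by kernels $W$ and $W_m$, acting as $(W\psi)({\bf p})=\langle W({\bf p},{\bf p}')\psi({\bf p}')\rangle_{{\bf p}'}$. They are nonnegative, symmetric, and invariant under inversion, and may contain delta functions. We put
\begin{equation}
W_0=W+W_m,\qquad W_1=W+\tfrac13W_m,
\end{equation}
and assume that the total rate $w({\bf p})=W_01$ is bounded by a constant $\bar w$.

For Hermitian $4\times4$ matrices we use $(X,Y)=\frac14{\rm tr}\,XY$ and $\|X\|^2=(X,X)$. For a complex vector ${\bf v}$ we write
\begin{equation}
[{\bf v}]=\begin{pmatrix}0&{\bf v}\cdot\boldsymbol\sigma\\ {\bf v}^*\cdot\boldsymbol\sigma&0\end{pmatrix}.
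\end{equation}
At each Matsubara frequency $\varepsilon>0$, the quasiclassical propagator $\hat g({\bf p})$ is Hermitian with $\hat g^2=1$. Its Born self-energy is ${\cal W}\hat g/2$, where
\begin{equation}
{\cal W}X=WX+\tfrac13\sum_{a=1}^3\tau_3\sigma_a(W_mX)\tau_3\sigma_a .
\end{equation}
The operator ${\cal W}$ is self-adjoint and obeys $\|{\cal W}X\|\le W_0\|X\|$ pointwise. Also ${\cal W}(g\tau_3+[{\bf f}])=(W_0g)\tau_3+[W_1{\bf f}]$. The Eilenberger free energy \cite{Eil}, relative to the normal state and in units of the density of states per spin, is
\begin{align}
\Omega[A,\hat g]&=\langle|{\bf d}|^2\rangle\ln\frac{T}{T_{c0}}+2\pi T\sum_{\varepsilon>0}\omega_\varepsilon,\label{Om}\\
\omega_\varepsilon&=\varepsilon\Big\langle\Big\|\hat g-\tau_3-\frac{[{\bf d}]}{\varepsilon}\Big\|^2\Big\rangle+\frac12\big\langle w-(\hat g,{\cal W}\hat g)\big\rangle .\nonumber
\end{align}
Both terms of $\omega_\varepsilon$ are nonnegative. The stationarity conditions are the gap equation and the vanishing of the commutator of $\hat g$ with $\varepsilon\tau_3+[{\bf d}]+{\cal W}\hat g/2$. We minimize over {\it all} $A$ and $\hat g$, so that every solution of these equations is among the competitors. The relation between $\hat g({\bf p})$ and $\hat g(-{\bf p})$ due to Fermi statistics need not be imposed, because the minimizers will satisfy it.

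Let us first solve the impurity problem for real $A$. We put $\hat g=g\tau_3+[{\bf f}]$, where $n=(g,{\bf f})$ is a real unit four-vector with $g>0$, and seek a fixed point of
\begin{equation}
n\mapsto h/|h|,\quad h=\big(\varepsilon+\tfrac12W_0g,\ {\bf d}+\tfrac12W_1{\bf f}\big).
\label{map}
\end{equation}
As for other Dyson equations \cite{HRS}, this map contracts a hyperbolic distance. Define $\rho(n,n')=\sup_{\bf p}|n-n'|/\sqrt{gg'}$. It is finite on images of the map, where $g\ge\varepsilon/(\varepsilon+|{\bf d}|+\bar w/2)$. Let $h_0$ be the first component of $h$. By the Schwarz inequality,
\[
|h-h'|\le\tfrac12\rho\,W_0\sqrt{gg'}\le\rho\sqrt{(h_0-\varepsilon)(h_0'-\varepsilon)} .
\]
Moreover, $\big|h/|h|-h'/|h'|\big|^2\le|h-h'|^2/(|h||h'|)$. Hence one iteration multiplies $\rho$ by at most $k=\bar w/(2\varepsilon+\bar w)<1$. The iterates therefore converge uniformly to a unique fixed point, which is continuous in $A$ and $\varepsilon$.

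A spin rotation or reflection of $A$ only transforms ${\bf f}$. Thus $g$ and $E\equiv|h|$ depend only on $Q=A^TA$. The fixed-point equations read
\begin{equation}
(E-\tfrac12W_0)g=\varepsilon,\qquad (E-\tfrac12W_1){\bf f}={\bf d}.
\label{fp}
\end{equation}
The operator $E^{-1}W_0/2$ has norm at most $k$ in the norm $\sup|\psi|/g$, and it dominates $E^{-1}W_1/2$. The Neumann series then defines a real vector function
\begin{equation}
{\bf u}=(E-\tfrac12W_1)^{-1}{\bf p},\qquad|{\bf u}|\le g/\varepsilon ,
\end{equation}
with ${\bf f}=A{\bf u}$. Since $|E-\varepsilon|\le|{\bf d}|+\bar w/2$, we have
\begin{equation}
\varepsilon{\bf u}={\bf p}+O(1/\varepsilon)
\label{large}
\end{equation}
uniformly for bounded $Q$. For each real symmetric $Q\ge0$, let $F(Q)$ be the value of $\Omega$ on this solution with $A=Q^{1/2}$. We also define the symmetric matrix
\begin{equation}
M_{ij}(Q)=\frac{\delta_{ij}}{3}\ln\frac{T}{T_{c0}}+2\pi T\sum_{\varepsilon>0}\Big(\frac{\delta_{ij}}{3\varepsilon}-\langle p_iu_j\rangle\Big).
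\label{M}
\end{equation}
By eq.(\ref{large}), $M$ is continuous in $Q$ and $T$. By uniqueness of the fixed point, $F$ is invariant and $M$ is covariant under all orbital symmetries of the kernels. Inversion makes $g$ even and ${\bf u}$ odd in ${\bf p}$, as Fermi statistics requires.

Next, we compare this solution with an arbitrary state. Keep $Q$, and hence $E$, $g$, and ${\bf u}$, fixed, and put $L=E-{\cal W}/2$. For any matrix function $X$, the inequality $2\|X\|\|X'\|\le\|X\|^2g'/g+\|X'\|^2g/g'$, where primes refer to ${\bf p}'$, gives
\[
\langle(X,{\cal W}X)\rangle\le\langle\|X\|^2(W_0g)/g\rangle .
\]
The first of eqs.(\ref{fp}) then yields $L\ge\varepsilon$. Now take any complex $A$ and any $\hat g$, and set
\begin{align}
Q_A&={\rm Re}\,A^\dagger A,\nonumber\\
X&=L^{-1}(\varepsilon\tau_3+[A{\bf p}])=g\tau_3+[A{\bf u}].
\end{align}
We add $\langle E(\|\hat g\|^2-1)\rangle=0$ to $\omega_\varepsilon$ and complete the square:
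\begin{align}
\omega_\varepsilon={}&C_\varepsilon+\Big(\frac{\delta_{ij}}{3\varepsilon}-\langle p_iu_j\rangle\Big)(Q_A)_{ij}\nonumber\\
&+\langle(\hat g-X,L(\hat g-X))\rangle .
\label{sq}
\end{align}
Here $C_\varepsilon=2\varepsilon+\langle w/2-E-\varepsilon g\rangle$ does not depend on $A$ or $\hat g$.

On the solution defining $F(Q)$ we have $\hat g=X$, so that this solution minimizes $\omega_\varepsilon$ at $A=Q^{1/2}$. Comparison with the clean propagator gives $\omega_\varepsilon=O(\varepsilon^{-2})$ there, and $F$ is finite and continuous. Subtracting the two instances of eq.(\ref{sq}) and summing over $\varepsilon$, we obtain the exact identity
\begin{align}
\Omega[A,\hat g]={}&F(Q)+{\rm tr}\,M(Q)(Q_A-Q)\nonumber\\
&+2\pi T\sum_{\varepsilon>0}\langle(\hat g-X,L(\hat g-X))\rangle .
\label{id}
\end{align}

The last term can be bounded from below. Define three real symmetric matrices $N_A^\mu$ by $i(A{\bf p}\times A^*{\bf p})_\mu={\bf p}^TN^\mu_A{\bf p}$. The state is unitary exactly when $N_A=0$. From $g^2+{\bf u}^TQ{\bf u}=1$ we find
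\[
\|X^2-1\|^2=[{\bf u}^T(Q_A-Q){\bf u}]^2+\sum_\mu({\bf u}^TN_A^\mu{\bf u})^2 .
\]
On the other hand, $X^2-1=X(X-\hat g)+(X-\hat g)\hat g$. At large $\varepsilon$ the operator norm of $X$ is below $2$, so that $\|X^2-1\|\le3\|X-\hat g\|$. For a real symmetric matrix $S$, one has $\langle({\bf p}^TS{\bf p})^2\rangle\ge\frac2{15}|S|^2$, where $|S|^2={\rm tr}\,S^2$. By eq.(\ref{large}), $\langle({\bf u}^TS{\bf u})^2\rangle\ge|S|^2/(15\varepsilon^4)$ at large $\varepsilon$. Keeping one such frequency in eq.(\ref{id}), we arrive at
\begin{align}
\Omega[A,\hat g]\ge{}&F(Q)+{\rm tr}\,M(Q)(Q_A-Q)\nonumber\\
&+K\big(|Q_A-Q|^2+|N_A|^2\big).
\label{key}
\end{align}
The constant $K>0$ is uniform for bounded $A$ and $Q$, and for $T$ in a compact subset of $(0,\infty)$.

Equation (\ref{key}) has two consequences. Choosing $Q=Q_A$ gives $\Omega\ge F(Q_A)+K|N_A|^2$. If $A$ is unitary, then $X^2=1$, and the value $F(Q_A)$ is attained at $\hat g=X$. Choosing instead $A=Q'^{1/2}$ gives
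\begin{equation}
F(Q')\ge F(Q)+{\rm tr}\,M(Q)(Q'-Q)+K|Q'-Q|^2 .
\label{cvx}
\end{equation}
Thus $F$ is strictly convex. Since $M$ is continuous, $M$ is the gradient of $F$. Furthermore, $\omega_\varepsilon\ge\langle|{\bf d}|^2\rangle/(2\varepsilon)-4\varepsilon$ and $\omega_\varepsilon\ge0$. Using the former bound for sufficiently many frequencies, and the latter for the rest, shows that $F\to\infty$ as $|Q|\to\infty$. This proves the first result.

(I) {\it At every $T>0$ there is exactly one $Q_*\ge0$ with}
\begin{equation}
M(Q_*)\ge0,\qquad{\rm tr}\,M(Q_*)Q_*=0 .
\label{KKT}
\end{equation}
{\it The absolute minima of $\Omega$ are precisely the unitary states with $Q_A=Q_*$. The matrix $Q_*$ is continuous in $T$.}

Indeed, eq.(\ref{KKT}) is the condition for the minimum of a convex function on the cone $Q\ge0$. Continuity follows from the uniqueness of this minimum and the continuity of $F$.

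These states are easily listed. Write $A=A_1+iA_2$ with real $A_1$ and $A_2$. Unitarity means that $A_1{\bf p}\parallel A_2{\bf p}$ for all ${\bf p}$. If $A_1$ has rank at least two, linearity forces the proportionality factor to be the same for any two vectors with independent images, and hence $A_2\propto A_1$. The same holds with $A_1$ and $A_2$ interchanged. Otherwise their ranges lie on one common line. Let $\Delta_j^2$ and ${\bf e}_j$ be the eigenvalues and eigenvectors of $Q_*$. Up to a phase, the minima are
\begin{equation}
A=RQ_*^{1/2}\quad{\rm or}\quad A=\hat{\bf d}\,(\Delta_1{\bf e}_1\pm i\Delta_2{\bf e}_2)^T,
\end{equation}
with $R$ a rotation and $\hat{\bf d}$ a real unit vector. The second form requires $\Delta_3=0$. Rank one is thus the pure polar state, rank two a degenerate pair of planar and ABM states, and rank three the deformed BW state.

In a uniaxial aerogel, uniqueness implies $Q_*={\rm diag}(q_\perp,q_\perp,q_z)$. For such matrices $M={\rm diag}(M_\perp,M_\perp,M_z)$. The only superfluid phases in weak coupling are therefore the polar state along $\hat z$, the ABM and planar states with nodes along $\hat z$, and the uniaxially deformed BW state. The polar solution, fixed by $M_z=0$, is the absolute minimum if and only if $M_\perp\ge0$. The ABM solution, fixed by $M_\perp=0$, is an absolute minimum if and only if $M_z\ge0$. In particular, a first-order transition cannot preempt the linear instability studied in Ref.~\cite{HTI}.

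As an example, consider the model of Ref.~\cite{AI}, $W=w_0[1+\delta_u(c-c')^2]$ and $W_m=0$, in its whole admissible range $\delta_u\ge-1/4$. At $Q=0$ we have $E=\varepsilon+w_0(1+\delta_u/3+\delta_uc^2)/2$ and
\[
\langle p_xu_x\rangle=\Big\langle\frac{1-c^2}{2E}\Big\rangle,\qquad\langle p_zu_z\rangle=\frac{\alpha}{1+w_0\delta_u\alpha},
\]
where $\alpha=\langle c^2/E\rangle$. Here and below we use the fact that $\langle(3c^2-1)\psi\rangle>0$ when $\psi$ increases with $|c|$. For $\delta_u<0$ it gives $\langle p_zu_z\rangle>\alpha>\langle p_xu_x\rangle$, and so $M_\perp(0)>M_z(0)$. At the superfluid transition $M_\perp$ is therefore positive, and it stays positive nearby by continuity. Equation (\ref{KKT}) then forces $q_\perp=0$, so that the adjacent phase is purely polar. For $\delta_u>0$ the inequalities are reversed, and the adjacent phase is ABM or planar.

Let us turn to specular strands, for which $W_m=0$ and $W$ is axially symmetric and conserves $c$. Half of the transport rate is
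\begin{equation}
\Gamma(c)=\tfrac12\langle W({\bf p},{\bf p}')[1-\cos(\phi-\phi')]\rangle_{{\bf p}'}\equiv\Gamma_0Y(c),
\end{equation}
where $\phi$ is the azimuth and $Y(0)=1$. We assume that
\begin{equation}
Y(c)/\sqrt{1-c^2}\ \ \text{is nondecreasing on }0\le c<1 .
\label{Y}
\end{equation}
This includes thin strands, $W\propto\delta(c-c')$, for which $Y=1$. It also includes strands with a momentum-independent transport cross section, for which $Y=\sqrt{1-c^2}$.

For $Q={\rm diag}(q_\perp,q_\perp,q_z)$, the function $g$ depends only on $c$. Then $E=\tilde E+w/2$ with $\tilde E=\varepsilon/g$, and
\begin{align}
u_z&=c/\tilde E,\qquad u_x=p_x/(\tilde E+\Gamma),\label{us}\\
\mu&\equiv3(M_\perp-M_z)=2\pi T\sum_{\varepsilon>0}\Big\langle\frac{3c^2}{\tilde E}-\frac32\frac{1-c^2}{\tilde E+\Gamma}\Big\rangle .\nonumber
\end{align}
At $Q=0$ we have $M_z=\frac13\ln(T/T_{c0})\le M_\perp$, so that $T_c=T_{c0}$. A state of rank two is never the minimum. For $q_z=0$ and $q_\perp>0$, the normalization
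\[
\varepsilon^2/\tilde E^2+q_\perp(1-c^2)/(\tilde E+\Gamma)^2=1
\]
and eq.(\ref{Y}) imply that $\tilde E$ decreases with $|c|$. Then $\mu>0$, which contradicts $M_\perp=0\le M_z$.

In the polar state $\tilde E=\sqrt{\varepsilon^2+\Delta^2c^2}$, and $M_z=0$ is the clean gap equation \cite{F18}. Its solution $\Delta(T)$ decreases from $\Delta_0=1.764\,e^{1/3}T_{c0}=2.462\,T_{c0}$ to zero. By (I), the equilibrium state below $T_{c0}$ is polar for $\mu\ge0$ and deformed BW for $\mu<0$. The equation $\mu=0$ is the specular limit of the instability condition of Ref.~\cite{HTI}. We now show that it has at most one root in $T$.

Let $t=T/\Delta$ and $\gamma=\Gamma_0/\Delta$, and measure energies in units of $\Delta$. We insert
\[
\frac1{\tilde E+\Gamma}=\frac2\pi\int_0^\infty\frac{y^2\,dy}{(y^2+\Gamma^2)(y^2+\tilde E^2)}
\]
in eq.(\ref{us}), change variables from $y$ to $r=\sqrt{y^2+c^2}$, and sum over $\varepsilon$. This gives
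\begin{align}
\mu(t,\gamma)&=\int_0^\infty\frac{dr}{r}\,[D_z(r)-D_\perp(r)]\tanh\frac r{2t},\label{rep}\\
D_z&=\int dc\,3c^2\,\frac ry,\nonumber\\
D_\perp&=\int dc\,\frac32(1-c^2)\frac ry\,\frac{y^2}{y^2+\gamma^2Y^2},\nonumber
\end{align}
where $0<c<\min(1,r)$ and $y=\sqrt{r^2-c^2}$. The difference $D_z-D_\perp$ is $O(r)$ at small $r$ and $O(r^{-2})$ at large $r$. Hence the integral converges absolutely and is continuous down to $t=0$.

For $r\ge1$ we have $D_z>D_\perp$, because $r/y$ increases with $c$. For $r<1$, the substitution $c=r\sin\theta$ gives $D_z=3\pi r^3/4$ and
\begin{equation}
\frac{D_\perp}{D_z}=\frac2\pi\int_0^{\pi/2}\frac{(1-c^2)\cos^2\theta\,d\theta}{r^2\cos^2\theta+\gamma^2Y(c)^2}.
\label{ratio}
\end{equation}
By eq.(\ref{Y}), the integrand decreases with $r$. Thus $D_z-D_\perp$ changes sign at most once, from negative to positive.

Suppose that $\mu(t_1,\gamma)=0$, and let $r_0$ be the point where the sign changes. For $t_2>t_1\ge0$, the ratio $P(r)=\tanh(r/2t_2)/\tanh(r/2t_1)$ is strictly increasing, because $x/\sinh x$ is decreasing. Hence
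\[
\mu(t_2,\gamma)>P(r_0)\,\mu(t_1,\gamma)=0 .
\]
As a function of $\gamma$, $\mu$ increases strictly from a negative value to $+\infty$. It therefore has one zero $\gamma_*(t)$, which is continuous in $t$ and, by the last inequality, strictly decreasing. The polar state is the equilibrium state exactly when
\begin{equation}
\Gamma_0\ge\Delta(T)\,\gamma_*\big(T/\Delta(T)\big).
\end{equation}
The right side decreases strictly from $\Gamma_c=\Delta_0\gamma_*(0)$ at $T=0$ to zero at $T_{c0}$.

At $T=0$ the frequency sum in eq.(\ref{us}) becomes an integral. The substitution $\varepsilon=c\sinh v$ gives $\int_0^\infty d\varepsilon\,[\tilde E^{-1}-(\tilde E+\Gamma)^{-1}]=J(\Gamma/c)$, where
\[
J(x)=x\arccos x/\sqrt{1-x^2},
\]
continued analytically to $x>1$. At $\Gamma=0$ we have $\mu=-\frac32\int_0^1(3c^2-1)\ln c\,dc=-1$. Thus $\mu(0,\gamma)=I(\gamma)-1$, with
\begin{equation}
I(\gamma)=\frac32\int_0^1(1-c^2)\,J\big(\gamma Y(c)/c\big)\,dc .
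\end{equation}
We have obtained the second result.

(II) {\it For specular strands obeying eq.(\ref{Y}), let $\Gamma_c$ be defined by $I(\Gamma_c/\Delta_0)=1$. If $\Gamma_0\ge\Gamma_c$, the pure polar state is the absolute minimum for all $0<T<T_{c0}$. If $0<\Gamma_0<\Gamma_c$, there is exactly one transition below $T_{c0}$. It is continuous and leads to the deformed BW state. Its temperature $T_{\rm PB}$ decreases strictly with $\Gamma_0$ and vanishes at $\Gamma_c$.}

For thin strands, $I$ can be found in closed form. Put $H(s)=J(1/s)$ and ${\rm Ti}_2(x)=\sum_{j\ge0}(-1)^jx^{2j+1}/(2j+1)^2$. The substitution $s=\sin\theta$ gives $\int_0^1H\,ds=2{\rm Ti}_2(1)$. For $s=\cosh v$ one has $H\,ds=(\pi/2-2\arctan e^{-v})\,dv$. Finally, $(2s^2-1)H$ is the derivative of $s(s^2-1)H-s$. With $\cosh V=1/\gamma$, these relations give, for $\gamma\le1$,
\begin{align}
I(\gamma)=\frac{3\gamma}{4}\Big\{&(2-\gamma^2)\Big[\frac{\pi V}2+2{\rm Ti}_2(e^{-V})\Big]\nonumber\\
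&+\gamma-\sqrt{1-\gamma^2}\arccos\gamma\Big\}.
\end{align}
Since $I(0.219)=0.9984$ and $I(0.220)=1.0010$, the root is $\gamma_c\simeq0.2196$, and
\begin{equation}
\Gamma_c\simeq0.541\,T_{c0}.
\end{equation}
The polar phase thus fills the whole superfluid region when the mean free path $v_F/(2\Gamma_0)$ is below about $5.8\,\xi_0$, where $\xi_0=v_F/(2\pi T_{c0})$. This condition is most easily met at low pressure.

The shape of the boundary near $\Gamma_c$ follows as well. For $Y=1$, eq.(\ref{ratio}) gives $D_\perp/D_z\to1/(2\gamma^2)$ as $r\to0$. Equation (\ref{rep}) then yields
\[
\mu=I(\gamma)-1+\bar a\,[1/(2\gamma^2)-1]\,t^3+o(t^3),
\]
where $\bar a=9\pi\zeta(3)/4$. The gap obeys $\Delta/\Delta_0=1-\bar at^3+o(t^3)$ \cite{Eltsov}. Hence
\[
1-\frac{\Gamma_0}{\Gamma_c}\simeq\bar a\Big[1+\frac{1/(2\gamma_c^2)-1}{\gamma_cI'(\gamma_c)}\Big]\Big(\frac{T_{\rm PB}}{\Delta_0}\Big)^3 .
\]
With $I'(\gamma_c)\simeq2.64$, this is $T_{\rm PB}\simeq0.47\,T_{c0}(1-\Gamma_0/\Gamma_c)^{1/3}$ as $\Gamma_0\to\Gamma_c$.

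Finally, we include strong coupling, which is needed for the deformed ABM state. In the GL region it is known to split the two instabilities of the polar state \cite{F14}. We take any uniaxial kernels and add to $\Omega$ a term $\eta\,U(A)$ with small $\eta\ge0$. The function $U$ is smooth and bounded, and may depend smoothly on $T$. It is invariant under gauge transformations, spin rotations, complex conjugation, and rotations about $\hat z$. An example is the sum of the five quartic invariants with the coefficients $\delta\beta_j$ used in Ref.~\cite{AI}, cut off at amplitudes far above the gap.

Let $T_0$ be a temperature at which the weak-coupling minimum is polar. The marginal case $M_\perp=0$ is allowed. All statements below refer to $(T,\eta)$ near $(T_0,0)$. Since $U$ is bounded, only a bounded set of $A$ matters. On this set,
\[
\Omega+\eta U\ge\Phi(A)\equiv F(Q_A)+K|N_A|^2+\eta U(A),
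\]
and equality can be attained for unitary $A$. It thus suffices to minimize $\Phi$ and to verify that the minima are unitary. By (I) and compactness, they lie close to the polar state.

By a gauge transformation and a spin rotation, the columns of $A$ can be written as
\begin{align}
A_{\cdot z}&=\Delta\hat{\bf d}+i\boldsymbol\nu,\nonumber\\
A_{\cdot j}&=(x_j+ia_j)\hat{\bf d}+{\bf b}_j+i{\bf y}_j\qquad(j=1,2).
\end{align}
All parameters are real, and $\boldsymbol\nu$, ${\bf b}_j$, and ${\bf y}_j$ are perpendicular to $\hat{\bf d}$. The mode $a$ leads to the deformed ABM state and $b$ to the deformed BW state. We collect the remaining modes in $\xi=(\nu,x,y)$.

Up to numerical factors, the coefficients of $p_z^2$ and $p_zp_j$ in $i{\bf d}\times{\bf d}^*$ are $\Delta\hat{\bf d}\times\boldsymbol\nu$ and $\Delta\hat{\bf d}\times{\bf y}_j+(x_j\hat{\bf d}+{\bf b}_j)\times\boldsymbol\nu$. Also $(Q_A)_{zj}=\Delta x_j+\boldsymbol\nu\cdot{\bf y}_j$. Near the polar state these relations give
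\begin{equation}
|\xi|^2\le{\rm const}\times\Big(|N_A|^2+\sum_j(Q_A)_{zj}^2\Big).
\label{hard}
\end{equation}

Let $A_P$ be the minimum of $\Phi$ among polar states, let $q$ be its squared amplitude, and let $U_P(q)=U(A_P)$. Then $M_z+\eta U_P'=0$. We use $\delta q=(Q_A)_{zz}-q$ as a coordinate in place of $\Delta$, and put $s^2=|a|^2+|b|^2$. Three symmetries constrain the expansion of $U$:
(i) complex conjugation reverses $a$, $y$, and $\nu$;
(ii) the orbital $\pi$ rotation about $\hat z$ reverses $a$, $b$, $x$, and $y$;
(iii) the spin $\pi$ rotation about $\hat{\bf d}$ reverses $b$, $y$, and $\nu$.
They exclude terms linear in these five modes, quadratic terms mixing two different modes, and terms cubic in $(a,b)$. Rotations about $\hat z$ and $\hat{\bf d}$ leave only $|a|^2$, $|b|^2$, and $\det b$ as quadratic invariants of $a$ and $b$. The last is odd under a spin $\pi$ rotation reversing $\hat{\bf d}$, combined with $A\to-A$. Therefore
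\begin{align*}
U={}&U_P+U_P'\,\delta q+\lambda_A|a|^2+\lambda_B|b|^2\\
&+O(\delta q^2+|\xi|^2+s^4).
\end{align*}

We apply eq.(\ref{cvx}) at $Q=Q_{A_P}$. The transverse block of $Q_A$ has trace $s^2+|x|^2+|y|^2$, and hence squared norm at least $s^4/2$. Any negative part of $M_\perp$ tends to zero as $(T,\eta)\to(T_0,0)$. With eq.(\ref{hard}), all error terms are absorbed, and
\begin{align}
\Phi(A)-\Phi(A_P)\ge{}&m_A|a|^2+m_B|b|^2\nonumber\\
&+K'(\delta q^2+|\xi|^2+s^4).
\label{sc}
\end{align}
Here $K'>0$ and $m_{A,B}=M_\perp+\eta\lambda_{A,B}$, evaluated at $A_P$. If $m_A,m_B\ge0$, the polar state is the only minimum, up to symmetry. If $m_A<0$, the unitary state with only $a\ne0$ changes $\Phi$ by $m_A|a|^2+o(|a|^2)<0$, and similarly if $m_B<0$.

Now fix $\eta>0$, suppose that $\lambda_A<\lambda_B$, and let $T$ approach a zero of $m_A$ from a side where $m_A<0$. Then $m_B$ stays bounded away from zero. By eq.(\ref{sc}), every minimum $A$ tends to the polar state. Let $A'$ have the same $a$ and $(Q_A)_{zz}$ as $A$, but $b=\xi=0$. It is invariant under (iii) and under the product of (i) and (ii). Consequently $U$ has no term linear in $b$ or $\xi$ at $A'$, and the $zj$ entries of $M(Q_{A'})$ vanish. The transverse block of $M(Q_{A'})$ and the Hessian of $U$ tend to their polar values. Applying eq.(\ref{cvx}) at $Q_{A'}$, together with eq.(\ref{hard}), gives
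\[
\Phi(A)-\Phi(A')\ge(m_B-o(1))|b|^2+K''|\xi|^2
\]
with $K''>0$. Hence $b=\xi=0$. Since $m_A<0$, we also have $a\ne0$. This proves the third result.

(III) {\it For $(T,\eta)$ sufficiently near $(T_0,0)$, the pure polar state is the absolute minimum if and only if $m_A\ge0$ and $m_B\ge0$. If $\eta>0$ and $\lambda_A<\lambda_B$, then, as $m_A$ turns negative, it gives way continuously to the deformed ABM state $\hat{\bf d}\,(\Delta p_z+i\,{\bf a}\cdot{\bf p}_\perp)$.}

For specular strands with $0<\Gamma_0<\Gamma_c$, $M_\perp$ changes sign at $T_{\rm PB}$. For small $\eta$, so does $m_A$ at a nearby temperature. For the quartic $U$, inserting the two modes in the five invariants gives
\begin{equation}
\lambda_A-\lambda_B=2q\,(\delta\beta_4+\delta\beta_5-\delta\beta_3-2\delta\beta_1).
\end{equation}
This is negative in the spin-fluctuation model, where $\delta\beta_1,\dots,\delta\beta_5$ are proportional to $-0.1$, $0.2$, $-0.05$, $-0.55$, and $-0.7$ \cite{BSA}. The same combination, multiplied by $\frac12({\rm tr}\,A^\dagger A)^2$, is the difference in $U$ between the ABM and planar states. Wherever $Q_*={\rm diag}(q_\perp,q_\perp,0)$ with $q_\perp>0$, the minima therefore converge to the ABM state as $\eta\to0^+$.

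The scope of these results is that of the homogeneous Born model. They do not address textures, the glassy order caused by local anisotropy, or scattering that breaks time reversal on average \cite{Surovtsev}. Result (III) is perturbative in the strong-coupling term, and does not locate the first-order ABM--BW line. The value of $\Gamma_c$ is a weak-coupling value.

In conclusion, the uniform weak-coupling phase diagram of $^3$He in an anisotropic aerogel is determined, at all temperatures and for any Born kernel, by the convex conditions (\ref{KKT}). The polar phase is a global minimum wherever it is linearly stable, and it remains so under small strong-coupling corrections. For specular strands its lower boundary is not reentrant and ends at a quantum critical point. For thin strands the boundary approaches this point with a cube-root law, which could be sought by varying the pressure in a nematic aerogel.

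\begin{thebibliography}{99}
\bibitem{AI} K. Aoyama and R. Ikeda, Phys. Rev. B {\bf 73}, 060504(R) (2006).
\bibitem{Dmitriev} V. V. Dmitriev, A. A. Senin, A. A. Soldatov, and A. N. Yudin, Phys. Rev. Lett. {\bf 115}, 165304 (2015).
\bibitem{Sauls} J. A. Sauls, Phys. Rev. B {\bf 88}, 214503 (2013).
\bibitem{FS} I. A. Fomin and E. V. Surovtsev, arXiv:1304.7720.
\bibitem{F14} I. A. Fomin, JETP {\bf 118}, 765 (2014).
\bibitem{Mineev} V. P. Mineev, Phys. Rev. B {\bf 98}, 014501 (2018).
\bibitem{Surovtsev} E. V. Surovtsev, arXiv:2609.04821.
\bibitem{F18} I. A. Fomin, JETP {\bf 127}, 933 (2018); arXiv:2003.09652.
\bibitem{Eltsov} V. B. Eltsov, T. Kamppinen, J. Rysti, and G. E. Volovik, arXiv:1908.01645.
\bibitem{HTI} T. Hisamitsu, M. Tange, and R. Ikeda, arXiv:1908.10712.
\bibitem{BW} R. Balian and N. R. Werthamer, Phys. Rev. {\bf 131}, 1553 (1963).
\bibitem{HS} C. Hainzl and R. Seiringer, Phys. Rev. B {\bf 77}, 184517 (2008).
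\bibitem{Rens} D. Rens, arXiv:2611.21773, and the concurrent work cited there.
\bibitem{LT} J. M. Luttinger and L. Tisza, Phys. Rev. {\bf 70}, 954 (1946); D. H. Lyons and T. A. Kaplan, Phys. Rev. {\bf 120}, 1580 (1960).
\bibitem{Eil} G. Eilenberger, Z. Phys. {\bf 214}, 195 (1968). For general pairing and impurity self-energies, see P. Virtanen, A. Vargunin, and M. Silaev, arXiv:1909.00992, and M. Eschrig and A. B. Vorontsov, arXiv:2608.19573.
\bibitem{HRS} J. W. Helton, R. Rashid Far, and R. Speicher, Int. Math. Res. Not. {\bf 2007}, rnm086 (2007).
\bibitem{BSA} W. F. Brinkman, J. W. Serene, and P. W. Anderson, Phys. Rev. A {\bf 10}, 2386 (1974).
\end{thebibliography}
\end{document}
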